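\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title{A short proof of the stability of time-dependent motions
for fluid-rigid ball interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hishida proved that small time-dependent motions of a rigid ball in a
viscous incompressible fluid in 3D are stable, by deducing $L^q$-$L^r$
estimates for a non-autonomous linearized system. We give a short proof of
both the linear estimates and the stability theorem. A translated heat flow,
flattened near the ball, solves the linearized system up to an error that is
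controlled by its gradient. Together with Nash's argument, this yields one
inequality for the operator norm, in which the unknown term is absorbed for
large time. No estimate of the pressure and no local energy decay are needed.
The proof also gives more: the linear estimates hold without smallness of the
basic motion, and the gradient decays at the rate of the heat semigroup in
every $L^r$, $1<r<\infty$.
\end{abstract}

\section{Introduction}

We study the large time behavior of disturbances of a given motion of a rigid
ball in a viscous fluid. Our purpose is to give a simpler proof of the two
main theorems of Hishida \cite[Theorems 2.1 and 2.2]{H24}.

Let $B$ be the open unit ball, occupied by a body of constant density
$\rho>0$, and let $\Omega=\R^3\setminus\overline B$. The mass and the moment
of inertia of the body are $m=4\pi\rho/3$ and $J=2m/5$. In the frame that
translates with the ball, a basic motion consists of a fluid velocity
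$u_b(x,t)$ and translational and angular velocities $\eta_b(t)$,
$\omega_b(t)$. Self-propelled steady or time-periodic motions are typical
examples. A disturbance $(u,p,\eta,\omega)$ obeys, for $t>s$,
\begin{equation}\label{pde}
\begin{split}
&\partial_tu-\Delta u+(u_b-\eta_b)\cdot\nabla u+\nabla p
 =(\eta-u)\cdot\nabla(u_b+u),\quad \dv u=0\quad\mbox{in }\Omega,\\
&u|_{\partial\Omega}=\eta+\omega\times x,\qquad
 u\to0\quad\mbox{as }|x|\to\infty,\\
&m\frac{d\eta}{dt}+\int_{\partial\Omega}\mathbb S(u,p)\nu\,d\sigma=0,\qquad
J\frac{d\omega}{dt}+\int_{\partial\Omega}x\times\mathbb S(u,p)\nu\,d\sigma=0.
\end{split}
\end{equation}
Here $\nu=-x$, $\mathbb S(u,p)=2Du-p\,\mathbb I$, and $Du$ is the symmetric
part of $\nabla u$. Dropping the right-hand side of the first equation gives
the Oseen-structure system.

Let us recall the related literature. The formulation by a single velocity on
the whole space is due to Takahashi and Tucsnak \cite{TT} and Silvestre
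\cite{Sil}. The $L^q$-$L^r$ estimates around the rest state, and its
stability, were obtained by Ervedoza, Hillairet and Lacave \cite{EHL} in 2D
and by Ervedoza, Maity and Tucsnak \cite{EMT} in 3D. For a nontrivial basic
motion, $\eta_b\cdot\nabla u$ cannot be treated as a small perturbation for
large time. Hishida \cite{H24} overcame this by the method of
\cite{H18,H20}. He estimates an auxiliary evolution operator on $\R^3$, which
requires a small basic motion, and proves boundedness in $L^r$ by a
three-stage bootstrap. He then deduces local energy decay and performs a
second cut-off near infinity. The last two steps need the behavior of the
pressure near the initial time, which is found through fractional powers and
a representation of the resolvent. The recent work of Hishida and Jin
\cite{HJ} on the Navier boundary condition also passes through local energy
decay.

We replace all these steps by the following argument. Let $T(t,s)$ be the
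evolution operator, and let $M(t)$ be the supremum of its norm in $L^r$ over
time intervals of length at most $t$. For $r\ge6$ and $q$ somewhat below $r$,
the energy relation gives $L^q$-$L^r$ decay with a constant that is
\emph{linear} in $M(t)$. On the other hand, there is an explicit approximate
solution whose error lies in $L^q$, because $u_b$ has subcritical
summability. Duhamel's formula then gives
\[
\|T(s+t,s)\|_{L^r\to L^r}\le C+Ct^{-\varepsilon}M(t)\qquad(t\ge1)
\]
with some $\varepsilon>0$. Hence $M$ is bounded. The same inequality, with the
same approximate solution, bounds $(t-s)^{1/2}\nabla T(t,s)$. The small factor
is $t^{-\varepsilon}$, so the basic motion may be large.

Several ingredients are borrowed. The choice of the linearization is from
\cite{H24}. The combination of a whole space flow with energy and duality is
found in Maremonti and Solonnikov \cite{MS} and in \cite{H18,H24}. Lemma
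\ref{nash} is the argument of Nash \cite{N}, used also in
\cite[Lemma 4.1]{H24}; we keep track of its constant. Cutting off a potential
of the velocity is a classical device; see \cite{LT} for its use with a moving
body. Treating the body as a compact perturbation for short time is an idea of
Maity and Tucsnak \cite{MT}. The nonlinear part follows the scheme of Kato
\cite{K} as adapted in \cite{EHL,EMT,H24}. What appears to be new is the
absorption argument, together with an approximate solution that is constant,
rather than zero, on the ball. We use no result on fluid-structure interaction
without proof. Apart from textbook inequalities, the results we quote are
(Q1)--(Q4) in Section \ref{sec-evo}.

The main results are stated in Section \ref{sec-res}. Section \ref{sec-evo}
constructs the evolution operator and its adjoint. The decay estimates are
proved in Section \ref{sec-decay}, and the stability in Section
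\ref{sec-stab}.

\section{Main results}\label{sec-res}

\subsection{Stokes-structure operator}

We write $\|\cdot\|_{q,D}$ for the norm of $L^q(D)$,
$\|\cdot\|_q=\|\cdot\|_{q,\R^3}$, and $q'=q/(q-1)$. The ball of radius $R$
centered at the origin is $B_R$. For $1<q<\infty$, set
\begin{align*}
L^q_R&=\{U\in L^q(\R^3)^3;\ U|_B=\eta+\omega\times x
 \mbox{ for some }\eta,\omega\in\R^3\},\\
X_q&=\{U\in L^q_R;\ \dv U=0\mbox{ in }\R^3\},\qquad
\mathcal E=X_q\cap C_0^\infty(\R^3)^3.
\end{align*}
We identify $U\in L^q_R$ with $(u,\eta,\omega)$, where $u=U|_\Omega$; likewise
$v=V|_\Omega$. For $U\in X_q$ we have $\nu\cdot(u-\eta)=0$ on $\partial\Omega$,
since $\nu\cdot(\omega\times x)=0$. The pairing is always
\[
\langle U,V\rangle=\int_{\R^3}U\cdot V\,\mu\,dx,\qquad
\mu=\chi_\Omega+\rho\chi_B .
\]
For rigid motions, the integral over $B$ equals
$m\,\eta_U\cdot\eta_V+J\omega_U\cdot\omega_V$. Let $Z_q$ consist of those
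$U\in L^q_R$ for which
\[
u=\nabla p,\qquad m\eta=-\int_{\partial\Omega}p\nu\,d\sigma,\qquad
J\omega=-\int_{\partial\Omega}x\times p\nu\,d\sigma
\]
with some $p\in L^q_{\rm loc}(\overline\Omega)$. We will see in Lemma
\ref{proj} that $L^q_R=X_q\oplus Z_q$. Let $\PP$ be the associated projection
onto $X_q$. The Stokes-structure operator is $A=\PP\mathcal A$, where
\[
\mathcal AU=-(\Delta u)\chi_\Omega+\Big[\frac1m\int_{\partial\Omega}
(2Du)\nu\,d\sigma+\Big(\frac1J\int_{\partial\Omega}y\times(2Du)\nu\,
d\sigma_y\Big)\times x\Big]\chi_B .
\]
Its domain is
\[
D_q=\{U\in X_q\cap W^{1,q}(\R^3);\ u\in W^{2,q}(\Omega)\},\qquad
\|U\|_{D_q}=\|U\|_q+\|u\|_{W^{2,q}(\Omega)} .
\]

\subsection{Main results}

Fix $q_0\in(1,3)$ and $\theta\in(0,1)$. On the basic motion
$U_b=(u_b,\eta_b,\omega_b)$ we assume
\begin{equation}\label{ass}
\begin{split}
&\dv u_b=0\mbox{ in }\Omega,\qquad
 \nu\cdot(u_b-\eta_b)=0\mbox{ on }\partial\Omega,\\
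&\|U_b\|:=\sup_{t\in\R}\big(\|u_b(t)\|_{q_0,\Omega}
 +\|u_b(t)\|_{\infty,\Omega}+|\eta_b(t)|+|\omega_b(t)|\big)<\infty,\\
&[U_b]_\theta:=\sup_{t>s}\frac{\|u_b(t)-u_b(s)\|_{\infty,\Omega}
 +|\eta_b(t)-\eta_b(s)|}{(t-s)^\theta}<\infty .
\end{split}
\end{equation}
Constants may depend on $\rho$, $q_0$ and $\theta$ without mention. Define
\[
L(t)U=AU+\PP\big[\{(u_b(t)-\eta_b(t))\cdot\nabla u\}\chi_\Omega\big],\qquad
\mathcal N(U,v)=\PP\big[\{(\eta-u)\cdot\nabla v\}\chi_\Omega\big],
\]
where $L(t)$ has domain $D_q$. By the definition of $Z_q$, the initial value
problem for \eqref{pde} reads
\begin{equation}\label{ivp}
\frac{dU}{dt}+L(t)U=\mathcal N(U,u_b+u)\quad(t>s),\qquad U(s)=U_0 .
\end{equation}

\begin{theorem}\label{thm-lin}
Let $\alpha_0,\beta_0>0$ be arbitrary. Suppose \eqref{ass} with
$\|U_b\|\le\alpha_0$ and $[U_b]_\theta\le\beta_0$. For every $q\in(1,\infty)$,
there is a strongly continuous family $\{T(t,s);\,s\le t\}$ of bounded
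operators on $X_q$ such that
\begin{equation}\label{evo}
\begin{split}
&T(t,\tau)T(\tau,s)=T(t,s)\quad(s\le\tau\le t),\qquad T(t,t)=I,\\
&T(\cdot,s)F\in C^1((s,\infty);X_q)\cap C((s,\infty);D_q),\\
&\partial_tT(t,s)F=-L(t)T(t,s)F\qquad(F\in X_q),\\
&T(t,\cdot)F\in C^1((-\infty,t);X_q),\quad
 \partial_sT(t,s)F=T(t,s)L(s)F\quad(F\in D_q).
\end{split}
\end{equation}
Let $j\in\{0,1\}$ and $q\le r\le\infty$, with $r<\infty$ if $j=1$. Then the
following hold for all $t>s$ with $C=C(q,r,\alpha_0,\beta_0)$.
\begin{enumerate}
\item For $F\in X_q$,
\begin{equation}\label{decay}
\|\nabla^jT(t,s)F\|_r\le C(t-s)^{-j/2-(3/q-3/r)/2}\|F\|_q .
\end{equation}
The adjoint $T(t,s)^*$ satisfies the same estimate.
\item For $G\in L^q(\R^3)^{3\times3}$ with $(G\nu)|_{\partial\Omega}=0$ and
$\dv G\in L^p_R$ for some $p\in(1,\infty)$,
\begin{equation}\label{decay-div}
\|\nabla^jT(t,s)\PP\dv G\|_r\le C(t-s)^{-(1+j)/2-(3/q-3/r)/2}\|G\|_q .
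\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Theorem \ref{thm-lin} contains all four items of \cite[Theorem 2.1]{H24}.
There $\|U_b\|$ has to be small. Moreover, the estimates there lose a factor
$(1+t-s)^{(1-3/r)/2}$ when $j=1$ and $r>3$, and \eqref{decay-div} loses a
factor $(1+t-s)^{(3/q-2)/2}$ when $q<3/2$. Whether the former loss is necessary
is left open in the remark following that theorem. By \eqref{decay}, it is
not.
\end{remark}

For the nonlinear problem we also assume, with some $\tilde\theta\in(0,1)$,
\begin{equation}\label{ass2}
\nabla u_b\in C^{\tilde\theta}_{\rm loc}(\R;L^3(\Omega)),\qquad
\|U_b\|':=\|U_b\|+\sup_{t\in\R}\|\nabla u_b(t)\|_{3,\Omega}<\infty .
\end{equation}

\begin{theorem}\label{thm-nl}
For every $\beta_0>0$ there are $\alpha,\delta>0$ with the following property.
Suppose \eqref{ass} and \eqref{ass2} with $\|U_b\|'\le\alpha$ and
$[U_b]_\theta\le\beta_0$. If $U_0\in X_3$ and $\|U_0\|_3<\delta$, then
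\eqref{ivp} has exactly one solution of class
\begin{equation}\label{class}
U\in C([s,\infty);X_3)\cap C((s,\infty);D_3)\cap C^1((s,\infty);X_3).
\end{equation}
For every $q\in[3,\infty]$ and $r\in[3,\infty)$ it satisfies, as
$t-s\to\infty$,
\begin{equation}\label{asym}
\begin{split}
&\|u(t)\|_{q,\Omega}=o\big((t-s)^{-1/2+3/(2q)}\big),\\
&\|\nabla u(t)\|_{r,\Omega}+|\eta(t)|+|\omega(t)|=o\big((t-s)^{-1/2}\big).
\end{split}
\end{equation}
\end{theorem}

\section{Oseen-structure evolution operator}\label{sec-evo}

We quote four classical results. Here $1<q<\infty$, and spaces are
complexified when resolvents occur.

\begin{description}
\item[(Q1)] (\cite{Mi}, \cite[Chapter III]{Ga}.) The space
$L^q_\sigma(\Omega)$ of solenoidal fields in $L^q(\Omega)$ with zero normal
trace is the closure of the solenoidal fields in $C_0^\infty(\Omega)$. There is
a bounded projection $P_\Omega$ from $L^q(\Omega)$ onto it, whose kernel
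consists of the gradients in $L^q(\Omega)$. It is symmetric and independent
of $q$.

\item[(Q2)] (\cite{FS}.) Let $A_\Omega=-P_\Omega\Delta$ with domain
$L^q_\sigma(\Omega)\cap W^{1,q}_0(\Omega)\cap W^{2,q}(\Omega)$. Then
$-A_\Omega$ generates an analytic semigroup on $L^q_\sigma(\Omega)$. Its graph
norm is equivalent to the $W^{2,q}$-norm, and its resolvent is independent
of $q$.

\item[(Q3)] (\cite[Lemma III.2.16]{EN}.) Let $-A_0$ generate a
$C_0$-semigroup on a reflexive space $X$, and let $S:D(A_0)\to X$ be compact
for the graph norm. Then
$\|SU\|\le\varepsilon\|A_0U\|+C_\varepsilon\|U\|$ for every $\varepsilon>0$.

\item[(Q4)] (Tanabe and Sobolevskii; \cite[Chapter 5]{Ta},
\cite[Theorems 5.6.1 and 5.7.1]{P}.) Let $L(t)$, for $t$ in an interval of
length $t_*$, be closed operators in $X$ with a common dense domain. Suppose
that
\begin{gather*}
\|(\lambda+L(t))^{-1}\|\le \frac{K}{1+|\lambda|}
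\quad({\rm Re}\,\lambda\ge0),\\
\|(L(t)-L(s))L(\tau)^{-1}\|\le K|t-s|^\theta .
\end{gather*}
Then there is a unique strongly continuous evolution operator with the
properties \eqref{evo} on that interval, and
$\|T(t,s)\|+(t-s)\|L(t)T(t,s)\|\le C(K,\theta,t_*)$. If $f$ is H\"older
continuous with values in $X$ and $F\in X$, then
$T(t,s)F+\int_s^tT(t,\tau)f(\tau)\,d\tau$ is a classical solution of
$U'+L(t)U=f$ for $t>s$.
\end{description}

\subsection{Decomposition of $L^q_R$}

Fix $\zeta\in C_0^\infty(B_3)$ with $\zeta=1$ on $B_2$. We use two extensions
of the rigid motion $\eta+\omega\times x$ on $B$:
\begin{align*}
\ell(\eta,\omega)&=\tfrac12\rot\big(\zeta\,(\eta\times x-|x|^2\omega)\big),\\
K(\eta,\omega)&=(\eta+\omega\times x)\chi_B
 -\chi_\Omega\nabla\frac{\eta\cdot x}{2|x|^3}.
\end{align*}
Clearly $\ell(\eta,\omega)\in\mathcal E$. The Kirchhoff potential
$-\eta\cdot x/(2|x|^3)$ is harmonic in $\Omega$, and its radial derivative on
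$\partial\Omega$ is $\eta\cdot x$. Hence $K(\eta,\omega)\in X_q$ for all
$q>1$. Let $\mathcal M$ and $\mathcal K$ be the six-dimensional spaces formed
by these two kinds of fields. Extending fields on $\Omega$ by zero, and
subtracting from $U$ the extension of $U|_B$, we get
\begin{equation}\label{split}
X_q=L^q_\sigma(\Omega)\oplus\mathcal K=L^q_\sigma(\Omega)\oplus\mathcal M,
\qquad D_q=D(A_\Omega)\oplus\mathcal M .
\end{equation}
In particular, $\mathcal E$ is dense in $X_q$ by (Q1).

\begin{lemma}\label{proj}
Let $K_1,\dots,K_6$ be a basis of $\mathcal K$ that is orthonormal for
$\langle\cdot,\cdot\rangle$. Then
\begin{equation}\label{P}
\PP U=P_\Omega(U|_\Omega)+\sum_{i=1}^6\langle U,K_i\rangle K_i
\end{equation}
is a bounded projection from $L^q(\R^3)^3$ onto $X_q$. It satisfies
$\langle\PP U,V\rangle=\langle U,\PP V\rangle$ for $V\in L^{q'}(\R^3)^3$, and
its kernel in $L^q_R$ is $Z_q$. In particular, $X_q^*=X_{q'}$ with equivalent
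norms.
\end{lemma}

\begin{proof}
Boundedness and symmetry follow from (Q1). Since $K_i|_\Omega$ is a gradient,
it is annihilated by $P_\Omega$ and is orthogonal to $L^q_\sigma(\Omega)$. So
$\PP$ is the identity on $L^q_\sigma(\Omega)$ and on $\mathcal K$, and is a
projection onto $X_q$. By symmetry, $\PP U=0$ if and only if $U$ is orthogonal
to $X_{q'}=L^{q'}_\sigma(\Omega)\oplus\mathcal M$. Orthogonality to the first
summand means $u=\nabla p$. In that case, for $U\in L^q_R$,
\[
\langle U,\ell(\eta',\omega')\rangle
=\eta'\cdot\Big(m\eta+\int_{\partial\Omega}p\nu\,d\sigma\Big)
+\omega'\cdot\Big(J\omega+\int_{\partial\Omega}x\times p\nu\,d\sigma\Big).
\]
This vanishes for all $\eta',\omega'$ exactly when $U\in Z_q$.
\end{proof}

\subsection{Generation and smoothing estimates}

Let $\mathcal B$ be the class of all basic motions that satisfy \eqref{ass}
with $\|U_b\|\le\alpha_0$ and $[U_b]_\theta\le\beta_0$. Until the end of
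Section \ref{sec-decay}, all constants are uniform over $\mathcal B$. Set
$[U]=\|U\|_\infty+\|\nabla U\|_3$. The Gagliardo--Nirenberg inequality in
$\Omega$ and the equivalence of all norms on rigid motions give
\begin{equation}\label{GN}
\|\nabla U\|_q\le C\|U\|_q^{1/2}\|U\|_{D_q}^{1/2},\qquad
\|U\|_3+[U]\le C\|U\|_3^{1/2}\|U\|_{D_3}^{1/2}.
\end{equation}

\begin{proposition}\label{gen}
The evolution operator with \eqref{evo} exists and is independent of $q$. For
$0<t-s\le t_*$ and $F\in X_q$,
\begin{equation}\label{short}
\begin{split}
\|T(t,s)F\|_q&+(t-s)^{1/2}\|\nabla T(t,s)F\|_q\\
&+(t-s)\|T(t,s)F\|_{D_q}\le C(q,t_*)\|F\|_q .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Using \eqref{split}, define $A_0(w+\ell)=A_\Omega w$ for $w\in D(A_\Omega)$ and
$\ell\in\mathcal M$. By (Q2), $-A_0$ generates an analytic semigroup on $X_q$
with domain $D_q$. By \eqref{P}, $Aw-A_\Omega w\in\mathcal K$. Thus $A-A_0$ is
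bounded from $D_q$ into the finite-dimensional space
$\mathcal K+A\mathcal M$. Now (Q3) and \eqref{GN} give, for every
$\varepsilon>0$ and uniformly in $t$,
\[
\|(L(t)-A_0)U\|_q\le\varepsilon\|A_0U\|_q+C_\varepsilon\|U\|_q .
\]
By a Neumann series, there is $\lambda_0>0$ such that
\[
|\lambda|\,\|U\|_q+\|U\|_{D_q}\le C\|(\lambda+L(t))U\|_q
\qquad({\rm Re}\,\lambda\ge\lambda_0),
\]
and $\lambda+L(t)$ is onto for these $\lambda$. Also
$\|(L(t)-L(s))U\|_q\le C\beta_0|t-s|^\theta\|U\|_{D_q}$. Hence (Q4) applies to
$\lambda_0+L(t)$ on every bounded interval. Multiplying the resulting operator
by $e^{\lambda_0(t-s)}$ and using \eqref{GN}, we get \eqref{evo} and
\eqref{short}. The operator $T(t,s)$ is built from the resolvent of
$A_\Omega$ by Neumann series, Dunford integrals and iteration. These are the
same for any two exponents, so $T(t,s)$ is independent of $q$.
\end{proof}

\begin{lemma}\label{hol}
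Let $F\in X_3$ and $f\in C([s,\infty);X_3)$. Then
\[
V(t)=T(t,s)F+\int_s^tT(t,\tau)f(\tau)\,d\tau
\]
is locally H\"older continuous on $(s,\infty)$ with values in
$W^{1,3}(\R^3)\cap L^\infty(\R^3)$.
\end{lemma}

\begin{proof}
We work on a bounded time interval. Let $h>0$, $\tau<t$, $\|\Phi\|_3\le1$ and
$Y=T(t+h,\tau)\Phi-T(t,\tau)\Phi$. By \eqref{evo} and \eqref{short},
\[
\|Y\|_3\le C\min\Big\{1,\frac h{t-\tau}\Big\}
\le C\Big(\frac h{t-\tau}\Big)^{1/2},\qquad
\|Y\|_{D_3}\le \frac C{t-\tau}.
\]
So \eqref{GN} gives $\|Y\|_3+[Y]\le Ch^{1/4}(t-\tau)^{-3/4}$, which is
integrable in $\tau$. The remaining integral over $(t,t+h)$ is $O(h^{1/2})$ in
the same norm, by \eqref{GN} and \eqref{short}.
\end{proof}

\subsection{Adjoint evolution operator}

Let $U\in D_q$ and $V\in D_{q'}$. On integrating by parts in
$\langle\mathcal AU,V\rangle$, the boundary integral cancels the contribution
of $B$. This leaves $2\int_\Omega Du:Dv\,dx$. Since $DU=0$ in $B$ and both
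fields are solenoidal in $\R^3$, we obtain
\begin{equation}\label{form}
\langle L(t)U,V\rangle=\int_{\R^3}\nabla U:\nabla V\,dx
+\int_\Omega\{(u_b-\eta_b)\cdot\nabla u\}\cdot v\,dx .
\end{equation}
The last integral is antisymmetric in $(u,v)$, because $u_b-\eta_b$ is bounded,
solenoidal and tangential to $\partial\Omega$. Therefore $U(t)=T(t,s)F$ with
$F\in X_2$ satisfies the energy relation
\begin{equation}\label{energy}
\frac d{dt}\langle U,U\rangle=-2\|\nabla U\|_2^2 .
\end{equation}

The class $\mathcal B$ is invariant under time translations and under the
reversal $\widetilde U_b(t)=-U_b(-t)$. Let $\widetilde L$ and $\widetilde T$
correspond to $\widetilde U_b$. By \eqref{form},
$\langle L(\tau)U,V\rangle=\langle U,\widetilde L(-\tau)V\rangle$. Hence
$\langle T(\tau,s)F,\widetilde T(-\tau,-t)\Phi\rangle$ is constant in
$\tau\in[s,t]$ for $F\in X_q$ and $\Phi\in X_{q'}$. That is,
\begin{equation}\label{adj}
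T(t,s)^*=\widetilde T(-s,-t).
\end{equation}
Thus an estimate that is uniform over $\mathcal B$ holds for the adjoint as
well.

\section{Decay estimates of the evolution operator}\label{sec-decay}

For $j\in\{0,1\}$, $1<q\le r<\infty$ and $t>0$, define
\begin{align*}
N^j_{q,r}(t)&=\sup\big\{\|\nabla^jT(s+t,s)F\|_r;\ U_b\in\mathcal B,\ s\in\R,\
 F\in\mathcal E,\ \|F\|_q\le1\big\},\\
M^j_r(t)&=\sup_{0<\tau\le t}\tau^{j/2}N^j_{r,r}(\tau).
\end{align*}
By \eqref{short}, $M^j_r(t)$ is finite for each $t$. Our aim is to show that it
is bounded. Whenever $N^j_{q,r}(t)$ is finite, the corresponding inequality
extends to all $F\in X_q$ by density. From \eqref{adj} and Lemma \ref{proj} we
have
\begin{equation}\label{dual}
N^0_{q,r}(t)\le CN^0_{r',q'}(t).
\end{equation}

\subsection{A consequence of the energy relation}

\begin{lemma}\label{nash}
Let $2\le q\le r<\infty$. Then, for all $t>0$,
\[
N^0_{q,r}(t)\le CM^0_r(t)\,t^{-(3/q-3/r)/2}.
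\]
\end{lemma}

\begin{proof}
We may assume $r>2$. Let $F\in\mathcal E$, $\|F\|_{r'}\le1$, and
$U(\tau)=T(s+\tau,s)F$. Put $M=M^0_r(t)$. By \eqref{dual},
$\|U(\tau)\|_{r'}\le CM$ for $\tau\le t$. With $\gamma=(3/r'-3/2)/2$, the
H\"older and Sobolev inequalities give
\[
\|U\|_2^{2+1/\gamma}\le C\|U\|_{r'}^{1/\gamma}\|\nabla U\|_2^2 .
\]
By \eqref{energy}, $y=\langle U,U\rangle$ satisfies
$y'\le-cM^{-1/\gamma}y^{1+1/(2\gamma)}$ on $(0,t)$ with some $c>0$.
Integration yields $\|U(t)\|_2\le CMt^{-\gamma}$. Since $r'\le q'\le2$,
H\"older's inequality gives $\|U(t)\|_{q'}\le CMt^{-(3/r'-3/q')/2}$. We conclude
by \eqref{dual}.
\end{proof}

\subsection{An approximate solution}

\begin{lemma}\label{approx}
Let $1<q<r<p<\infty$ and $1/q-1/p\le1/q_0$. For every $F\in\mathcal E$ there
is a function $W$, belonging to $C^1([0,\infty);D_\sigma)$ for all
$\sigma\in(1,\infty)$, such that for $t>0$
\begin{align}
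\|\nabla^jW(t)\|_r&\le Ct^{-j/2}\|F\|_r\qquad(j=0,1),\label{W1}\\
\|F-W(0)\|_q&\le C\|F\|_r,\label{W2}\\
\|W'(t)+L(t)W(t)\|_q&\le Ct^{-1/2-(3/r-3/p)/2}\|F\|_r .\label{W3}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi_0=(-\Delta)^{-1}\rot F$ be the Newtonian potential of $\rot F$. It is
smooth, with bounded derivatives of all orders, and $\rot\psi_0=F$. The
Calder\'on--Zygmund inequality gives $\|\nabla\psi_0\|_r\le C\|F\|_r$. Set
\[
\psi(x,t)=(e^{t\Delta}\psi_0)\Big(x+\int_0^t\eta_b(\tau)\,d\tau\Big),\qquad
\Box=\partial_t-\Delta-\eta_b(t)\cdot\nabla .
\]
Then $\Box\psi=0$. The estimates of the heat semigroup give, for $j=0,1$ and
$\sigma\ge r$,
\begin{equation}\label{heat}
\|\nabla^{1+j}\psi(t)\|_\sigma\le Ct^{-j/2-(3/r-3/\sigma)/2}\|F\|_r .
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(B_3)^3$ onto the affine vector
fields. Define
\[
\varphi=\psi-\Pi\psi,\qquad W=\rot(\psi-\zeta\varphi).
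\]
On $B_2$ we have $W=\rot\Pi\psi$, which is \emph{constant in $x$}. Moreover,
$W$ is the sum of a translate of $e^{t\Delta}F$ and a smooth field supported in
$B_3$. So $W$ has the stated regularity. The operator $1-\Pi$ is bounded on
$W^{k,\sigma}(B_3)$ and annihilates affine fields. Hence Poincar\'e's
inequality gives, for $j=0,1$,
\begin{equation}\label{poin}
\|\varphi\|_{W^{1+j,\sigma}(B_3)}\le C\|\nabla^{1+j}\psi\|_\sigma,\qquad
\|\nabla^jW\|_\sigma\le C\|\nabla^{1+j}\psi\|_\sigma .
\end{equation}
With \eqref{heat}, this proves \eqref{W1}. It also proves \eqref{W2}, because
$F-W(0)=\rot(\zeta\varphi(0))$ is supported in $B_3$ and $q<r$.

Since $\nabla W=0$ on $B_2$, the boundary integrals in $\mathcal AW$ vanish,
and $\mathcal AW=-\Delta W$ on all of $\R^3$. For the same reason,
$(\eta_b\cdot\nabla W)\chi_\Omega=\eta_b\cdot\nabla W$. Therefore
\begin{equation}\label{err}
W'+L(t)W=\PP\big[-\rot\Box(\zeta\varphi)+(u_b\cdot\nabla W)\chi_\Omega\big].
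\end{equation}
The field $(\Delta+\eta_b\cdot\nabla)\Pi\psi$ is constant in $x$, so it is
annihilated by $1-\Pi$. Hence
$\partial_t\varphi=(1-\Pi)(\Delta+\eta_b\cdot\nabla)\varphi$, and
\[
\Box(\zeta\varphi)=-\zeta\,\Pi(\Delta\varphi+\eta_b\cdot\nabla\varphi)
-2\nabla\zeta\cdot\nabla\varphi-(\Delta\zeta+\eta_b\cdot\nabla\zeta)\varphi .
\]
This field is supported in $B_3$, and $\Pi$ is bounded from $L^p(B_3)$ to
$W^{1,p}(B_3)$. Thus \eqref{poin} yields
\[
\|\rot\Box(\zeta\varphi)\|_q\le C\|\varphi\|_{W^{2,p}(B_3)}
\le C\|\nabla^2\psi\|_p .
\]
Finally, let $1/q_1=1/q-1/p$. Then $q_1\ge q_0$, and
\[
\|u_b\cdot\nabla W\|_{q,\Omega}\le\|u_b\|_{q_1,\Omega}\|\nabla W\|_p
\le C\|\nabla^2\psi\|_p .
\]
Now \eqref{W3} follows from \eqref{err} and \eqref{heat}.
\end{proof}

\subsection{Absorption for large time}

\begin{proposition}\label{absorb}
Let $j\in\{0,1\}$ and $1<r<\infty$. Suppose that, for every $q\in(1,r)$ with
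$1/q-1/r<1/3$, there is a constant $C$ such that
\begin{equation}\label{hyp}
N^j_{q,r}(t)\le CM^j_r(t)\,t^{-j/2-(3/q-3/r)/2}\qquad(t>0).
\end{equation}
Then $M^j_r$ is bounded on $(0,\infty)$.
\end{proposition}

\begin{proof}
We choose $1<q<r<p<\infty$ so that $a=(3/q-3/r)/2$ and $b=(3/r-3/p)/2$ satisfy
\begin{equation}\label{ab}
a<\frac12,\qquad b<\frac12,\qquad \frac12<a+b\le\frac3{2q_0}.
\end{equation}
This is possible. Indeed, $a$ can be any positive number below
$\min\{\frac12,\frac3{2r'}\}$, and $b$ any positive number below
$\min\{\frac12,\frac3{2r}\}$. One of these minima equals $1/2$, so their sum
exceeds $1/2$. Also $3/(2q_0)>1/2$. The last inequality in \eqref{ab} is the
hypothesis of Lemma \ref{approx}.

Let $F\in\mathcal E$ with $\|F\|_r\le1$, and take $W$ from that lemma. By
translation in time we may assume $s=0$. Integrating
$\partial_\tau\{T(t,\tau)W(\tau)\}$ over $(0,t)$, we find
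\[
T(t,0)F=W(t)+T(t,0)\big(F-W(0)\big)
-\int_0^tT(t,\tau)\big(W'+L(\tau)W\big)(\tau)\,d\tau .
\]
Write $M=M^j_r$, which is nondecreasing. By \eqref{W1}--\eqref{W3} and
\eqref{hyp},
\[
\|\nabla^jT(t,0)F\|_r\le Ct^{-j/2}+CM(t)\Big(t^{-j/2-a}
+\int_0^t(t-\tau)^{-j/2-a}\tau^{-1/2-b}\,d\tau\Big).
\]
The integral converges by \eqref{ab}. Taking the supremum over $F$ and
$\mathcal B$, we obtain
\begin{equation}\label{key}
t^{j/2}N^j_{r,r}(t)\le C+C\big(t^{-a}+t^{1/2-a-b}\big)M(t).
\end{equation}
Both powers of $t$ on the right are negative. Choose $t_0$ so that the
coefficient of $M(t)$ is at most $1/2$ for $t\ge t_0$. Then
$M(t)\le M(t_0)+C+\frac12M(t)$ for $t\ge t_0$. Since $M(t)$ is finite, the
assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lin}}

The evolution operator was constructed in Proposition \ref{gen}. It remains to
prove the estimates.

\smallskip\noindent
Step 1: \eqref{decay} for $j=0$, $r<\infty$. Let first $r\ge6$. Then
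$1/q-1/r<1/3$ implies $q>2$, so Lemma \ref{nash} gives \eqref{hyp}. By
Proposition \ref{absorb}, $M^0_r$ is bounded for $r\ge6$, and by \eqref{dual}
also for $r\le6/5$. The Riesz--Thorin theorem, applied to $T(t,s)\PP$, extends
this to all $r\in(1,\infty)$. Now Lemma \ref{nash} gives \eqref{decay} for
$2\le q\le r$, and \eqref{dual} gives it for $q\le r\le2$. The case $q<2<r$
follows by composing these two estimates.

\smallskip\noindent
Step 2: \eqref{decay} for $j=1$. For $1<q\le r<\infty$, Step 1 gives
\[
N^1_{q,r}(t)\le N^1_{r,r}(t/2)\,N^0_{q,r}(t/2)
\le CM^1_r(t)\,t^{-1/2-(3/q-3/r)/2}.
\]
This is \eqref{hyp}. So $M^1_r$ is bounded, and the same display becomes
\eqref{decay}.

\smallskip\noindent
Step 3: \eqref{decay} for $r=\infty$. Take a finite $p>\max\{q,3\}$ and use
Steps 1 and 2 in the inequality
$\|U\|_\infty\le C\|U\|_p^{1-3/p}\|\nabla U\|_p^{3/p}$. In view of \eqref{adj},
item 1 is now proved for the adjoint too.

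\smallskip\noindent
Step 4: \eqref{decay-div}. Since $G\nu=0$ on $\partial\Omega$, we have
$\dv(\mu G)=\mu\dv G$ in $\R^3$. Let $\Psi\in C_0^\infty(\R^3)^3$ and
$V=T(t,s)^*\PP\Psi$. Then $V\in W^{1,q'}(\R^3)\cap L^{p'}(\R^3)$, and
\begin{align*}
|\langle T(t,s)\PP\dv G,\Psi\rangle|
&=|\langle\dv G,V\rangle|=\Big|\int_{\R^3}G:\nabla V\,\mu\,dx\Big|\\
&\le C(t-s)^{-1/2}\|G\|_q\|\Psi\|_{q'} .
\end{align*}
This is \eqref{decay-div} for $j=0$ and $r=q$. The other cases follow by
splitting $T(t,s)$ at $(t+s)/2$ and using \eqref{decay}. \qed

\begin{remark}\rm
For the Stokes semigroup with a fixed no-slip obstacle, \eqref{decay} fails
when $j=1$ and $r>3$; see \cite{MS}. A free ball can follow a uniform stream.
This is why we may subtract the affine part of $\psi$, so that only
$\nabla^2\psi$ enters the error \eqref{err}. A similar gain is known for the
Neumann boundary condition \cite{SS}.
\end{remark}

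\section{Stability of the basic motion}\label{sec-stab}

We prove Theorem \ref{thm-nl}. We may assume $s=0$ and $\|U_b\|'\le1$, and we
use Theorem \ref{thm-lin} with $\alpha_0=1$. Recall that
$[U]=\|U\|_\infty+\|\nabla U\|_3$, and set
\[
e_U(t)=\|U(t)\|_3+t^{1/2}[U(t)],\qquad y_U(t)=t^{1/2}\|U(t)\|_\infty .
\]
Let $E$ be the Banach space of continuous functions $U$ from $(0,\infty)$ to
$X_3\cap W^{1,3}(\R^3)\cap L^\infty(\R^3)$ with
$\|U\|_E=\sup_{t>0}e_U(t)<\infty$. Let $E_0$ be the closed subspace on which
$y_U(t)\to0$ both as $t\to0$ and as $t\to\infty$. We look for a solution of
\begin{equation}\label{mild}
U=\overline U+\Lambda(U,u_b+u),
\end{equation}
where
\[
\overline U(t)=T(t,0)U_0,\qquad
\Lambda(U,v)(t)=\int_0^tT(t,\tau)\mathcal N(U,v)(\tau)\,d\tau .
\]
By \eqref{decay}, $\|\overline U\|_E\le C\|U_0\|_3$. If $U_0\in\mathcal E$,
then \eqref{decay} with $q=6$ and $q=2$ shows that
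\begin{equation}\label{free}
\overline U\in E_0,\qquad e_{\overline U}(t)\to0\quad(t\to\infty).
\end{equation}
By density, \eqref{free} holds for all $U_0\in X_3$.

The Duhamel term is controlled by the kernel
\[
\Gamma(t,\tau)=(t-\tau)^{-1/2}\tau^{-1/2}+k(t-\tau),\qquad
k(d)=\min\{d^{-1/2},d^{-1/2-3/(2q_0)}\}.
\]
Since $q_0<3$, we have $k\in L^1(0,\infty)$ and $k(d)\le1/d$. Hence
$\int_0^t\Gamma\,d\tau\le\pi+\|k\|_{L^1}$, and
$\int_0^{t_1}\Gamma\,d\tau\to0$ as $t\to\infty$ for each fixed $t_1$. It
follows that the operator
\[
(\Gamma y)(t)=\int_0^t\Gamma(t,\tau)y(\tau)\,d\tau
\]
is bounded on $L^\infty(0,\infty)$ and preserves the property of vanishing at
$0$ and at $\infty$.

\begin{lemma}\label{bil}
Let $U\in E$. Let either $v=u_b$ and $|v|_*=\|U_b\|'$, or $v=V|_\Omega$ with
$V\in E$ and $|v|_*=\|V\|_E$. Then $\Lambda=\Lambda(U,v)$ belongs to $E$ and is
locally H\"older continuous on $(0,\infty)$ in $W^{1,3}\cap L^\infty$.
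Moreover,
\begin{align}
e_\Lambda(t)&\le C|v|_*\,(\Gamma y_U)(t),\label{bil1}\\
t^{1/2}\|\nabla\Lambda(t)\|_r&\le C_r|v|_*\int_0^t
(t-\tau)^{-1/2+3/(2r)}\,\Gamma(t,\tau)y_U(\tau)\,d\tau\label{bil2}
\end{align}
for $3\le r<\infty$.
\end{lemma}

\begin{proof}
The field $\eta-u$ is solenoidal in $\Omega$, tangential to $\partial\Omega$,
and bounded by $C\|U\|_\infty$. Thus $\mathcal N(U,v)=\PP\dv G$, where
$G_{il}=v_i(\eta-u)_l\chi_\Omega$ satisfies $G\nu=0$. Put $d=t-\tau$ and
$Y=T(t,\tau)\mathcal N(U,v)(\tau)$. For $q\in\{q_0,3\}$, \eqref{decay} and
\eqref{decay-div} give
\begin{align*}
\|Y\|_3&\le Cd^{-1/2}\|v\|_{3,\Omega}\;\tau^{-1/2}y_U(\tau),\\
[Y]+d^{1/2-3/(2r)}\|\nabla Y\|_r&\le C\min\big\{d^{-1/2}\|\nabla v\|_{3,\Omega},\
d^{-1/2-3/(2q)}\|v\|_{q,\Omega}\big\}\,\tau^{-1/2}y_U(\tau).
\end{align*}
If $v=u_b$, take $q=q_0$. The minimum is then at most $|v|_*k(d)$, and
\[
t^{1/2}\tau^{-1/2}k(d)\le k(d)+d^{1/2}\tau^{-1/2}k(d)\le\Gamma(t,\tau).
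\]
If $v=V|_\Omega$, take $q=3$. The minimum is then at most
\[
|v|_*\,d^{-1/2}\max\{\tau,d\}^{-1/2}\le\sqrt2\,|v|_*\,d^{-1/2}t^{-1/2}.
\]
In both cases, integration in $\tau$ gives \eqref{bil1} and \eqref{bil2}.
Finally, $\mathcal N(U,v)\in C((0,\infty);X_3)$, and for $t>t_1>0$
\[
\Lambda(t)=T(t,t_1)\Lambda(t_1)+\int_{t_1}^tT(t,\tau)\mathcal N(U,v)\,d\tau .
\]
So Lemma \ref{hol} gives the H\"older continuity.
\end{proof}

\noindent{\it Existence.}
We have found a constant $c\ge1$, depending only on $\rho,q_0,\theta,\beta_0$,
such that
\begin{equation}\label{c}
\|\overline U\|_E\le c\|U_0\|_3,\qquad
\|\Lambda(U,v)\|_E\le c|v|_*\|U\|_E .
\end{equation}
Set $\alpha=1/(4c)$, $R=1/(8c)$ and $\delta=R/(2c)$. On the ball
$\|U\|_E\le R$, the right-hand side of \eqref{mild} has norm at most
$R/2+R/4+R/8<R$. Its Lipschitz constant is at most $c\alpha+2cR=1/2$. So
\eqref{mild} has exactly one solution $U$ in this ball. By \eqref{free} and
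\eqref{bil1}, the map preserves $E_0$. Hence $U\in E_0$, and \eqref{bil1}
gives
\begin{equation}\label{small-o}
e_{U-\overline U}(t)\to0\qquad\mbox{as }t\to0\mbox{ and as }t\to\infty .
\end{equation}
In particular, $U(t)\to U_0$ in $X_3$ as $t\to0$. By Lemmas \ref{hol} and
\ref{bil} and by \eqref{ass2}, $\mathcal N(U,u_b+u)$ is locally H\"older
continuous on $(0,\infty)$ with values in $X_3$. Applying (Q4) from each
positive initial time, we see that $U$ solves \eqref{ivp} in the class
\eqref{class}.

\medskip\noindent{\it Large time behavior.}
By \eqref{free} and \eqref{small-o}, $e_U(t)\to0$ as $t\to\infty$. H\"older's
inequality and $|\eta|+|\omega|\le C\|U\|_\infty$ now give \eqref{asym}, except
for the gradient with $r>3$. For such $r$, \eqref{decay} gives
$t^{1/2}\|\nabla\overline U(t)\|_r\le Ct^{-1/2+3/(2r)}\|U_0\|_3\to0$. For
$t\ge2$, we split the integral in \eqref{bil2} at $t-1$. The first part is at
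most $(\Gamma y_U)(t)$. On the second part, $\Gamma(t,\tau)\le2(t-\tau)^{-1/2}$,
so it is at most $C\sup_{[t-1,t]}y_U$. Both tend to zero.

\medskip\noindent{\it Uniqueness.}
We shift the initial time, as in Brezis \cite{Bre}. Let $V$ be any solution of
\eqref{ivp} in the class \eqref{class}. For small $t_1>0$ we have
$\|V(t_1)\|_3<\delta$. Differentiating $T(t,\tau)V(\tau)$ in $\tau$, we get
\begin{equation}\label{shift}
V(t)=T(t,t_1)V(t_1)+\int_{t_1}^tT(t,\tau)\mathcal N(V,u_b+v)\,d\tau .
\end{equation}
The function
\[
z(t)=\sup_{t_1<\tau\le t}\big(\|V(\tau)\|_3+(\tau-t_1)^{1/2}[V(\tau)]\big)
\]
is finite and continuous, and $z(t_1+0)<\delta<R$. The estimates \eqref{c} hold
with the same $c$ on the interval $(t_1,t]$. They give
$z\le c\delta+c\alpha z+cz^2$, which excludes the value $z=R$. Hence $z<R$ for
all $t>t_1$. Letting $t_1\to0$, we find $V\in E$ and $\|V\|_E\le R$. The
integral in \eqref{mild} then converges absolutely for $V$, so we may let
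$t_1\to0$ in \eqref{shift}. Thus $V$ solves \eqref{mild} in the ball of radius
$R$, and $V=U$. This completes the proof of Theorem \ref{thm-nl}. \qed

\end{document}
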